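\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Rigid objects and singular exchange matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mutation class of a matrix with principal coefficients is indexed by those cluster-tilting objects of a $2$-Calabi--Yau category that can be reached by mutations. Whether there are any others depends on the connectedness of complexes of rigid objects. We determine the connected components of the complex of rigid objects for every Hom-finite $2$-Calabi--Yau category with a singular exchange matrix, and so for every such category of odd rank. The complex is connected, except that it may split into two halves, as it does for the Markov quiver. This reduces the reachability conjecture to nonsingular exchange matrices, a case which we leave open.
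\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $B$ be a skew-symmetric integer matrix, and let $\tilde B$ be obtained by placing an identity matrix below it. Seven \cite{Se} proved the conjecture of Fomin and Zelevinsky \cite{FZ} that the mutation class of $\tilde B$ is finite only when $B$ has finite type. For all other $B$ one would like to know which matrices the class contains. Representation theory proposes an answer. When $B$ is categorified by a $2$-Calabi--Yau category, each cluster-tilting object gives a candidate, and the members of the class come from the objects that are \emph{reachable} from the initial one by mutations \cite{DK,FK}. Conjecturally, under a mild hypothesis, there are no other cluster-tilting objects. This was conjectured for categories attached to preprojective algebras in \cite{GLS,BIRS}; see \cite{Qin} for related reachability conjectures. It is known for acyclic quivers \cite{BMRRT,HU}, weighted projective lines \cite{BKL,FG} and marked surfaces \cite{QZ,Y}. Those proofs use the special structure of the category. In this paper we prove a connectedness theorem whose only hypothesis is that the exchange matrix is singular.

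We first fix the setting. Let $\CC$ be a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category over an algebraically closed field, and assume that $\CC$ has a cluster-tilting object. An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. The \emph{complex of rigid objects} $\Delta=\Delta(\CC)$ has as vertices the indecomposable rigid objects, up to isomorphism. Its faces are the sets of vertices whose direct sum is rigid, including the empty set. The maximal faces are the basic cluster-tilting objects, and we call them \emph{clusters}. They all have the same number $n$ of vertices, the \emph{rank} of $\CC$.

The \emph{exchange matrix} $B_T$ of a cluster $T$ has as its $(X,Y)$ entry the number of arrows $X\to Y$ minus the number of arrows $Y\to X$ in the quiver of $\End(T)$. This quiver may have loops and $2$-cycles. A real function $\delta$ on objects is \emph{additive} if $\delta(M)=\delta(L)+\delta(N)$ for each triangle $L\to M\to N\to L[1]$. The additive functions form a space isomorphic to $\ker B_T$ (Proposition~\ref{pr:additive}), so the rank of $B_T$ does not depend on $T$.

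\begin{theorem}
\label{th:main}
Suppose that the exchange matrices of $\CC$ are singular, as they are whenever $n$ is odd. For every nonzero additive function $\delta$, the vertices with $\delta>0$ span a connected subcomplex of $\Delta$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] The complex $\Delta$ is connected.
\item[(b)] The exchange matrices have corank one, and $\Delta$ has exactly two components. They are interchanged by the shift, and a nonzero additive function is nonnegative on one and nonpositive on the other.
\end{itemize}
\end{theorem}

Case (b) occurs for the Markov quiver and the other once-punctured closed surfaces \cite{Pl,Y}. Applying the theorem to links of faces gives a weak form of reachability which needs no hypothesis at all.

\begin{corollary}
\label{cor:steps}
Let $r$ be the rank of the exchange matrices of $\CC$. Any two clusters are joined by a sequence of clusters in which each step replaces at most $r+1$ vertices.
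\end{corollary}

To state the consequence for reachability itself, choose an initial cluster $T_0$ and consider two conditions.
\begin{itemize}
\item[(H1)] The quivers of the reachable clusters have no loops or $2$-cycles.
\item[(H2)] The cluster $T_0[1]$ is reachable.
\end{itemize}
Under (H1), mutation of clusters induces mutation of quivers \cite{BIRS}, and (H2) says that the quiver of $T_0$ has a reddening sequence \cite{DK,K}. By the \emph{reachability conjecture} we mean the statement that (H1) and (H2) make every cluster reachable. For a face $\sigma$ we write $\CC_\sigma$ for the reduction of $\CC$ at $\sigma$ (Section~\ref{subsec:reduction}).

\begin{corollary}
\label{cor:reach}
Suppose that $\CC$ is a counterexample to the reachability conjecture. Then so is $\CC_\sigma$ for some face $\sigma$ of a reachable cluster, where the exchange matrices of $\CC_\sigma$ are nonsingular and not mutation-equivalent to an acyclic one. In particular, a counterexample of least rank has a nonsingular exchange matrix, and its rank is even and at least four.
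\end{corollary}

The next corollary concerns the categories for which the conjecture was first made. Apart from types $A_3$, $A_4$ and $A_5$, the algebras in it have wild representation type.

\begin{corollary}
\label{cor:preproj}
Let $\Pi$ be the preprojective algebra of type $A_m$ with $m\geq 3$, of type $D_{2m+1}$ with $m\geq2$, or of type $E_6$. Every nonprojective indecomposable rigid $\Pi$-module is the last term of a sequence $M_0,\dots,M_s$ of such modules in which $M_0$ is simple and $\Ext^1(M_{i-1},M_i)=0$ for all $i$.
\end{corollary}

We do not prove the reachability conjecture. Even when the exchange matrix of $\CC$ is singular, some of its reductions may have nonsingular ones, and Theorem~\ref{th:main} says nothing about those.

Our method is a degree count. The indices of a cluster-tilting object, taken with respect to all clusters, behave like a vector field on $\Delta$ with one source and one sink. Given two such fields, we deform one into the other and follow the sinks. The difficulties are that $\Delta$ may be infinite and that it need not be a manifold. To deal with the first, we show that the two fields have the same sign in every large coordinate, which confines the moving sinks to finitely many faces. To deal with the second, we build the deformation one face at a time. A sink can disappear only where the field vanishes, and an additive function prevents this.

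Flows toward a vertex go back to Hatcher's work on arc complexes \cite{Ha}. Qiu and Tang \cite{QT} study flows on cluster complexes in connection with Bongartz completions. Our comparison of signs is in the spirit of the $E$-invariant \cite{DWZ} and the $F$-invariant \cite{Cao}, and the idea of following solutions along paths is that of Lemke and Howson \cite{LH}.

Section~\ref{sec:pre} collects what we need about indices. The theorem and its corollaries are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}

We identify a face of $\Delta$ with the direct sum of its vertices. Every face lies in a cluster, and a face with $n-1$ vertices lies in exactly two, which are related by a mutation \cite{AIR,IY}. If $T$ is a cluster and $\Ext^1(T,M)=0$, then $M\in\add T$.

\subsection{Indices and additive functions}
\label{subsec:index}

Let $T$ be a cluster. Every object $M$ fits into a triangle
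\begin{equation}
\label{eq:presentation}
T^1\to T^0\to M\to T^1[1],\qquad T^0,T^1\in\add T .
\end{equation}
The \emph{index} $\ind_T M=[T^0]-[T^1]\in\ZZ^T$ does not depend on the triangle. We write $[M:X]_T$ for its coordinate at $X\in T$.

\begin{proposition}[{\cite[Section~2]{DK}}]
\label{pr:DK}
If $M$ is rigid and the map $T^0\to M$ in \eqref{eq:presentation} is right minimal, then $T^0$ and $T^1$ have no common summand. The indices of the vertices of any cluster form a basis of $\ZZ^T$.
\end{proposition}

We call an object \emph{full} if it is a direct sum of all the vertices of one cluster, with arbitrary positive multiplicities. For a full object $a$, Proposition~\ref{pr:DK} gives the following sign-coherence:
\begin{equation}
\label{eq:coherence}
\begin{gathered}
[a:X]_T\neq0,\text{ and for each summand $Y$ of $a$,}\\
\text{the number $[Y:X]_T$ is zero or has the sign of $[a:X]_T$.}
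\end{gathered}
\end{equation}
It also shows that all coordinates of $\ind_T a$ are positive exactly when $a\in\add T$, and that all are negative exactly when $a\in\add T[1]$.

\begin{proposition}
\label{pr:additive}
For any cluster $T$, restriction to the vertices of $T$ is an isomorphism from the space of additive functions onto $\ker B_T\subseteq\RR^T$.
\end{proposition}

\begin{proof}
By \eqref{eq:presentation}, an additive function has the form $M\mapsto w\cdot\ind_TM$, where $w$ is its restriction to $T$. Put $F=\Hom(T,-)$. Palu \cite[Sections~2 and~3]{Pa} shows that, for each triangle $L\to M\to N\to L[1]$,
\[
\ind_TL+\ind_TN-\ind_TM=\pm B_T\,d,
\]
where $d$ is the dimension vector of the cokernel of $FM\to FN$. Taking $M=0$ and $FN$ simple, we see that every unit vector occurs as $d$. So $w\cdot\ind_T$ is additive if and only if $w$ is orthogonal to the image of $B_T$. As $B_T$ is skew-symmetric, this means that $B_Tw=0$.
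\end{proof}

\subsection{Reduction at a face}
\label{subsec:reduction}

For a face $\sigma$, let $\mathcal Z_\sigma$ be the subcategory of objects $M$ with $\Ext^1(\sigma,M)=0$. Let $\CC_\sigma$ be its quotient by the maps that factor through $\add\sigma$. We use the following results of Iyama and Yoshino \cite[Section~4]{IY}. The category $\CC_\sigma$ is again Hom-finite, triangulated and $2$-Calabi--Yau; we write $\langle1\rangle$ for its shift. Its groups $\Ext^1$ agree with those of $\CC$. A triangle of $\CC$ whose three terms lie in $\mathcal Z_\sigma$ gives a triangle of $\CC_\sigma$. The clusters of $\CC_\sigma$ are the sets $T\setminus\sigma$, where $T\supseteq\sigma$ is a cluster of $\CC$.

Thus $\Delta(\CC_\sigma)$ is the link of $\sigma$. The endomorphism algebra of $T\setminus\sigma$ is the quotient of $\End(T)$ by the idempotents of $\sigma$. So its quiver is a full subquiver of the quiver of $T$, and its exchange matrix is a principal submatrix of $B_T$.

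The object $a_\sigma$ in the next statement is the usual Bongartz complement.

\begin{proposition}
\label{pr:reduction}
For each full object $a$ of $\CC$ there is a full object $a_\sigma$ of $\CC_\sigma$ such that
\[
[a:X]_T=[a_\sigma:X]_{T\setminus\sigma}
\]
for all clusters $T\supseteq\sigma$ and all $X\in T\setminus\sigma$. If $a$ and $b$ are full, then
\[
\dim\Ext^1(a_\sigma,b_\sigma)\leq\dim\Ext^1(a,b).
\]
\end{proposition}

\begin{proof}
Choose triangles
\[
U\to a'\to a\to U[1],\qquad V\to b'\to b\to V[1]
\]
whose last maps are left $\add\sigma[1]$-approximations. Then $a',b'\in\mathcal Z_\sigma$, and we let $a_\sigma,b_\sigma$ be their images in $\CC_\sigma$. Consider the commutative square
\[
\begin{array}{ccc}
\Ext^1(a,b')&\longrightarrow&\Ext^1(a',b')\\
\downarrow&&\downarrow\\
\Ext^1(a,b)&\longrightarrow&\Ext^1(a',b).
\end{array}
\]
The top map is surjective because $\Ext^1(U,b')=0$. The right map is injective because $\Ext^1(a',V)=0$. This proves the inequality.

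Taking $b=a$ shows that $a'\oplus\sigma$ is rigid, so it lies in $\add T$ for some cluster $T$. Then $\ind_Ta=[a']-[U]$ has no zero coordinate, by \eqref{eq:coherence}. Hence each vertex of $T\setminus\sigma$ occurs in $a'$, and $a_\sigma$ is full.

Now let $T\supseteq\sigma$ be any cluster, and take a triangle $T^1\to T^0\to a'\to T^1[1]$ as in \eqref{eq:presentation}. Its terms lie in $\mathcal Z_\sigma$, so it computes the index of $a_\sigma$ in $\CC_\sigma$. By the octahedral axiom, the composite $T^0\to a'\to a$ lies in a triangle $W\to T^0\to a\to W[1]$ in which $W$ is an extension of $U$ by $T^1$. This extension splits, so $\ind_Ta=[T^0]-[T^1]-[U]$. The formula follows.
\end{proof}

\begin{definition}
\label{def:source}
By Proposition~\ref{pr:reduction}, there is exactly one cluster $T\supseteq\sigma$ with $[a:X]_T>0$ for all $X\in T\setminus\sigma$. We call it the \emph{$\sigma$-source} of $a$. These positive coordinates are the multiplicities of the summands of $a_\sigma$, and we denote their sum by $\|a\|_\sigma$. Likewise there is exactly one cluster $T\supseteq\sigma$ with $[a:X]_T<0$ for all $X\in T\setminus\sigma$. We call it the \emph{$\sigma$-sink} of $a$.
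\end{definition}

In particular, the $\emptyset$-sink of $a$ consists of the indecomposable summands of $a[-1]$.

\subsection{Clusters with bounded indices}
\label{subsec:bounded}

Let $\Lambda$ be a finite-dimensional algebra, and let $(M,P)$ be a basic support $\tau$-tilting pair. For an indecomposable summand $M_i$ of $M$, let $S_i$ be the quotient of $M_i$ by the images of all radical maps $M\to M_i$. We use two known facts.
\begin{itemize}
\item[(T1)] The pair $(M,P)$ is determined by the set of nonzero modules $S_i$ \cite{As}.
\item[(T2)] Suppose that $S_i\neq0$, and put $M'=M/M_i$. The modules $L$ with
\[
\Hom(M',L)=\Hom(L,\tau M')=\Hom(P,L)=0
\]
form a wide subcategory whose only simple object is $S_i$ \cite{J,As,DIRRT}.
\end{itemize}

\begin{proposition}
\label{pr:bounded}
Let $b$ be a full object, $\sigma$ a face and $N$ an integer. Only finitely many clusters $T\supseteq\sigma$ satisfy $[b:X]_T\leq N$ for all $X\in T\setminus\sigma$.
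\end{proposition}

Note that the coordinates are bounded from above only.

\begin{proof}
We may assume that $N\geq0$. By Proposition~\ref{pr:reduction} we may assume that $\sigma=\emptyset$, and by \eqref{eq:coherence} that $b$ is basic. Put $\Lambda=\End(b)$. The functor $\Hom(-,b)$ is full, and it induces a bijection from clusters to support $\tau$-tilting pairs over $\Lambda$; this is \cite[Theorem~4.1]{AIR} applied to $\CC^{\mathrm{op}}$.

The module $S_X$ attached to $X\in T$ is the quotient of $\Hom(X,b)$ by the maps that factor through a radical map from $X$ to $\add T$. Its dimension is the multiplicity of $X$ in the minimal right $\add T$-approximation of $b$. By Proposition~\ref{pr:DK}, this is $\max([b:X]_T,0)\leq N$.

By (T1), it remains to show that only finitely many modules of a given dimension $d$ arise in this way. The conditions in (T2) define an open subset of the variety of $d$-dimensional $\Lambda$-modules. A module in this subset is filtered by copies of $S_X$ and has the same dimension, so it is isomorphic to $S_X$. Thus the orbit of $S_X$ is open. Each irreducible component of the variety meets at most one open orbit, so there are only finitely many open orbits.
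\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Until the end of the proof of Proposition~\ref{pr:criterion}, we fix two full objects $a$ and $b$ and put
\[
e=\dim\Ext^1(a,b).
\]
Let $\tau$ be a face and $X\in\tau$. We say that $X$ is \emph{positive in $\tau$} if both $[a:X]_T$ and $[b:X]_T$ are positive for every cluster $T\supseteq\tau$. It is \emph{negative in $\tau$} if both are negative for every such $T$. Otherwise it is \emph{free in $\tau$}. A vertex which is positive or negative in $\tau$ remains so in all larger faces.

We begin with two lemmas. The first compares the signs of the two indices.

\begin{lemma}
\label{lem:signs}
Let $\tau=\sigma\cup\{Z\}$ be a face, with $Z\notin\sigma$.
\begin{itemize}
\item[(i)] If $Z$ occurs more than $e$ times in $b_\sigma$, then $Z$ is positive in $\tau$. If $Z\langle1\rangle$ occurs more than $e$ times in $b_\sigma$, then $Z$ is negative in $\tau$.
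\item[(ii)] If $Z$ is free in $\tau$, then $\|b\|_\sigma\leq\|b\|_\tau+e$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in $\CC_\sigma$, using Proposition~\ref{pr:reduction}.

(i) Suppose that an indecomposable $Y$ occurs more than $e$ times in $b_\sigma$. Since $\dim\Ext^1(a_\sigma,b_\sigma)\leq e$, we have $\Ext^1(a_\sigma,Y)=0$. So $Y$ is also a summand of $a_\sigma$. With respect to any cluster containing $Z$, the objects $Z$ and $Z\langle1\rangle$ have indices $[Z]$ and $-[Z]$. Both claims now follow from \eqref{eq:coherence}.

(ii) Let $T$ be the $\tau$-source of $b$, and let $Y$ be an indecomposable summand of $b_\sigma$. By \eqref{eq:coherence}, the coordinates of $\ind_{T\setminus\sigma}Y$ at the vertices of $T\setminus\tau$ are nonnegative. If they all vanish, then Proposition~\ref{pr:DK} shows that $Y$ is $Z$ or $Z\langle1\rangle$. Each of the other summands therefore contributes at least $1$ to $\|b\|_\tau$. The objects $Z$ and $Z\langle1\rangle$ cannot both occur in the rigid object $b_\sigma$. By (i), either one occurs at most $e$ times.
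\end{proof}

The second lemma is elementary. Let $\tau$ be a nonempty finite set. A \emph{$0$-chain} in $\RR^\tau$ is a finite formal integer combination of points having no zero coordinate. A \emph{$1$-chain} is a finite formal integer combination of oriented segments, whose endpoints have no zero coordinate and whose other points have at most one. The boundary $\partial$ of a segment is its end minus its start.

For a $1$-chain $\Gamma$ and $Z\in\tau$, we define a $0$-chain $\Gamma|_Z$ in $\RR^{\tau\setminus\{Z\}}$ as follows. A segment contributes the point at which it crosses the hyperplane $m_Z=0$, if there is one. The sign is $+1$ if $m_Z$ increases along the segment and $-1$ if it decreases. For a $0$-chain $z$ and a set $I$ of coordinates, let $\deg_Iz$ be the sum of the coefficients of those points $m$ with $m_X<0$ for all $X\in I$. We write $\deg$ for $\deg_\emptyset$.

\begin{lemma}
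\label{lem:chains}
\begin{itemize}
\item[(i)] For every $1$-chain $\Gamma$ and every $I\subseteq\tau$,
\[
\deg_I\partial\Gamma=-\sum_{Z\in I}\deg_{I\setminus\{Z\}}(\Gamma|_Z).
\]
\item[(ii)] A $0$-chain $z$ with $\deg z=0$ that lies in an open convex set is the boundary of a $1$-chain lying in that set.
\end{itemize}
\end{lemma}

\begin{proof}
For a single segment, both sides of (i) count the entries into the region $\{m_X<0\text{ for all }X\in I\}$ minus the exits from it. For (ii) we may assume that $z\neq0$. Choose a point $p$ of the set with no zero coordinate, such that $p_Xq_Y\neq p_Yq_X$ for all points $q$ of $z$ and all $X\neq Y$. Then take the cone over $z$ with apex $p$.
\end{proof}

We come to the central statement. A real function $v$ on the vertices of $\Delta$ extends to a linear function on each $\RR^\tau$, which we also denote by $v$. Let $\Delta_v$ be the full subcomplex of $\Delta$ on the vertices with $v>0$. The vertices with $v>0$ in any one face lie in a single component of $\Delta_v$.

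\begin{proposition}
\label{pr:criterion}
Suppose that $v(\ind_Ta)<0$ and $v(\ind_Tb)<0$ for every cluster $T$. Then a component of $\Delta_v$ meets the $\emptyset$-sink of $a$ if and only if it meets the $\emptyset$-sink of $b$.
\end{proposition}

\begin{proof}
For each face $\tau$, let $C_\tau$ be the set of $m\in\RR^\tau$ such that $v(m)<0$ and
\[
m_X>0\ \text{ if $X$ is positive in $\tau$},\qquad m_X<0\ \text{ if $X$ is negative in $\tau$}.
\]
This set is open and convex. It has the following property:
\begin{equation}
\label{eq:crossing}
\text{if $m\in C_\tau$ and $m_Z=0$, then $Z$ is free in $\tau$ and $m\in C_{\tau\setminus\{Z\}}$.}
\end{equation}

We will construct a $1$-chain $\Gamma_\tau$ in $C_\tau$ for each nonempty face $\tau$, by descending induction on $|\tau|$. For a cluster $T$ we require
\begin{equation}
\label{eq:top}
\partial\Gamma_T=(\ind_Tb)-(\ind_Ta),
\end{equation}
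where the right side is a formal difference of two points. For any other nonempty face $\sigma$ we require
\begin{equation}
\label{eq:lower}
\partial\Gamma_\sigma=-z_\sigma,\qquad\text{where}\quad z_\sigma=\sum_Z\Gamma_{\sigma\cup\{Z\}}|_Z
\end{equation}
and $Z$ runs through the vertices of the link of $\sigma$. We also require, for all $\tau$,
\begin{equation}
\label{eq:small}
\Gamma_\tau\neq0\ \Longrightarrow\ \|b\|_\tau\leq(n-|\tau|)\,e .
\end{equation}
For a cluster $T$, both indices lie in $C_T$ and have no zero coordinate. So $\Gamma_T$ exists by Lemma~\ref{lem:chains}(ii), and \eqref{eq:small} holds because $\|b\|_T=0$.

Now let $\sigma$ be a face which is not a cluster, possibly the empty one. Assume that the chains have been constructed for all faces with more vertices than $\sigma$.

\medskip
\emph{Step 1: finiteness.} We claim the following.
\begin{itemize}
\item[($*$)] There are only finitely many faces $\tau\supsetneq\sigma$ such that some segment of $\Gamma_\tau$ contains a point $m$ with $m_X\leq0$ for all $X\in\tau\setminus\sigma$.
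\end{itemize}
Let $\tau$ be such a face, and let $T$ be the $\tau$-source of $b$. For $X\in T\setminus\tau$ we have $[b:X]_T\leq ne$, by \eqref{eq:small}. Let $X\in\tau\setminus\sigma$, and suppose that $[b:X]_T>e$. Then $T$ is also the $(\tau\setminus\{X\})$-source of $b$, and $X$ occurs more than $e$ times in $b_{\tau\setminus\{X\}}$. By Lemma~\ref{lem:signs}(i), $X$ is positive in $\tau$. This contradicts $m_X\leq0$, since $m\in C_\tau$.

Hence $[b:X]_T\leq ne$ for all $X\in T\setminus\sigma$. By Proposition~\ref{pr:bounded} there are only finitely many possibilities for $T$, and therefore for its subset $\tau$. This proves ($*$).

In particular, the sum defining $z_\sigma$ is finite. Furthermore, let $\FF$ be any set of faces strictly containing $\sigma$. Lemma~\ref{lem:chains}(i) gives
\begin{equation}
\label{eq:sum}
\sum_{\tau\in\FF}\deg_{\tau\setminus\sigma}\partial\Gamma_\tau
=-\sum_{\tau\in\FF}\ \sum_{Z\in\tau\setminus\sigma}\deg_{\tau\setminus(\sigma\cup\{Z\})}(\Gamma_\tau|_Z),
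\end{equation}
and by ($*$) only finitely many terms on either side are nonzero. Let $\FF'$ be the set of faces in $\FF$ which are not clusters. Let $s(a)$ be $1$ if the $\sigma$-sink of $a$ belongs to $\FF$ and $0$ otherwise, and define $s(b)$ in the same way. By \eqref{eq:top} and \eqref{eq:lower}, the left side of \eqref{eq:sum} equals
\begin{equation}
\label{eq:left}
s(b)-s(a)-\sum_{\rho\in\FF'}\deg_{\rho\setminus\sigma}z_\rho .
\end{equation}

\medskip
\emph{Step 2: the inductive step.} Suppose that $\sigma\neq\emptyset$, and let $\FF$ consist of all faces strictly containing $\sigma$. Then $s(a)=s(b)=1$. Grouping the terms by $\rho=\tau\setminus\{Z\}$, we see that the right side of \eqref{eq:sum} equals
\[
-\deg z_\sigma-\sum_{\rho\in\FF'}\deg_{\rho\setminus\sigma}z_\rho .
\]
Comparison with \eqref{eq:left} gives $\deg z_\sigma=0$.

If $z_\sigma=0$, we put $\Gamma_\sigma=0$. Otherwise $z_\sigma$ lies in $C_\sigma$ by \eqref{eq:crossing}, and Lemma~\ref{lem:chains}(ii) provides $\Gamma_\sigma$. In this case there is a face $\tau=\sigma\cup\{Z\}$ with $\Gamma_\tau|_Z\neq0$. By \eqref{eq:crossing}, $Z$ is free in $\tau$. So Lemma~\ref{lem:signs}(ii) gives
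\[
\|b\|_\sigma\leq\|b\|_\tau+e\leq(n-|\sigma|)\,e,
\]
which is \eqref{eq:small}. The construction is complete.

\medskip
\emph{Step 3: the empty face.} Let $\sigma=\emptyset$. Let $\mathcal R$ be a component of $\Delta_v$, and let $\FF$ consist of the faces of $\Delta$ having a vertex in $\mathcal R$.

A nonzero term on the right side of \eqref{eq:sum} comes from a point $m\in C_\tau$ with $m_Z=0$ and all other coordinates negative. Since $v(m)<0$, the face $\rho=\tau\setminus\{Z\}$ has a vertex with $v>0$. This vertex lies in $\mathcal R$, because $\tau$ meets $\mathcal R$. Thus $\rho\in\FF'$. Conversely, every face containing a member of $\FF'$ belongs to $\FF$. So the right side of \eqref{eq:sum} equals
\[
-\sum_{\rho\in\FF'}\deg_\rho z_\rho .
\]
Comparison with \eqref{eq:left} gives $s(a)=s(b)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta$ be a nonzero additive function; one exists by Proposition~\ref{pr:additive}. We have $\delta(M[1])=-\delta(M)$. By \eqref{eq:presentation}, we also have $\delta(\ind_TM)=\delta(M)$ for every cluster $T$.

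Let $X$ and $Y$ be vertices with $\delta>0$. Choose a full object $a$ in which $X[1]$ has such a large multiplicity that $\delta(a)<0$. Choose $b$ in the same way for $Y[1]$. The $\emptyset$-sink of $a$ contains $X$, and that of $b$ contains $Y$. By Proposition~\ref{pr:criterion} with $v=\delta$, the vertices $X$ and $Y$ lie in the same component of $\Delta_\delta$. So $\Delta_\delta$ is connected, and the same holds for $\Delta_{-\delta}$.

By Proposition~\ref{pr:additive}, every cluster has a vertex on which $\delta$ does not vanish. Thus every component of $\Delta$ contains $\Delta_\delta$ or $\Delta_{-\delta}$, and there are at most two components. If there are two, then $\delta\geq0$ on one and $\delta\leq0$ on the other, and the shift interchanges them.

Finally, suppose that $\ker B_T$ has dimension at least two. Then it contains a nonzero vector whose coordinates sum to zero. The corresponding additive function takes both signs on $T$, so $\Delta$ is connected.
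\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steps}]
We show by descending induction on $|\sigma|$ that the assertion holds for any two clusters containing a face $\sigma$. This is clear if $n-|\sigma|\leq r+1$. Otherwise the exchange matrices of $\CC_\sigma$ have size at least $r+2$ and rank at most $r$. By Theorem~\ref{th:main}, the link of $\sigma$ is connected. The two clusters are therefore joined by a sequence of clusters containing $\sigma$, in which consecutive ones share a vertex outside $\sigma$. The induction hypothesis applies to each consecutive pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reach}]
Let $\sigma$ be maximal among the faces which lie both in a reachable cluster and in an unreachable one. Then $n-|\sigma|\geq2$. Choose a reachable cluster $T\supseteq\sigma$.

The category $\CC_\sigma$, with initial cluster $T\setminus\sigma$, satisfies (H1), since the quivers concerned are full subquivers of quivers of reachable clusters of $\CC$. It satisfies (H2), since the existence of a reddening sequence is preserved by mutation and by passage to full subquivers \cite{Mu}. It has an unreachable cluster, so it is a counterexample.

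By the maximality of $\sigma$, two clusters containing $\sigma$ which share a further vertex are both reachable or both unreachable in $\CC$. Hence $\Delta(\CC_\sigma)$ is disconnected. In rank at least two a mutation does not leave a component, so by (H2) the component of $T\setminus\sigma$ is stable under the shift of $\CC_\sigma$. Neither case of Theorem~\ref{th:main} holds, and so the exchange matrices of $\CC_\sigma$ are nonsingular. In particular their size is even.

Suppose that some cluster of $\CC_\sigma$ had an acyclic quiver. Its endomorphism algebra would have finite global dimension, and so would be hereditary \cite{KR}. All clusters of $\CC_\sigma$ would then be connected by mutations \cite{AIR,BMRRT}, a contradiction. This also excludes rank two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:preproj}]
The stable category of $\Pi$-modules satisfies our standing assumptions \cite{GLS}. Let $\nu$ be the automorphism of the Dynkin diagram induced by $-w_0$. In the listed types there is a vertex $i$ such that $\nu(i)$ is different from $i$ and not adjacent to it.

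The dimension vector of the indecomposable projective module at $j$ is $\varpi_j-w_0\varpi_j$, written in the basis of simple roots. It is invariant under $\nu$. Hence the function
\[
\delta(M)=\dim M_i-\dim M_{\nu(i)}
\]
vanishes on projective modules, and it is additive on the stable category. The simple modules at $i$ and $\nu(i)$ are rigid and span an edge of $\Delta$. On them $\delta$ takes the values $1$ and $-1$. This excludes case (b) of Theorem~\ref{th:main}, so $\Delta$ is connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.

\bibitem{As} S.~Asai, Semibricks, Int. Math. Res. Not. IMRN 2020, no.~16, 4993--5054.

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, The cluster category of a canonical algebra, Trans. Amer. Math. Soc. 362 (2010), 4313--4330.

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, Cluster structures for 2-Calabi--Yau categories and unipotent groups, Compos. Math. 145 (2009), 1035--1079.

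\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem{Cao} P.~Cao, $F$-invariant in cluster algebras, arXiv:2306.11438.

\bibitem{DK} R.~Dehy and B.~Keller, On the combinatorics of rigid objects in 2-Calabi--Yau categories, Int. Math. Res. Not. IMRN 2008, Art. ID rnn029.

\bibitem{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, Lattice theory of torsion classes: beyond $\tau$-tilting theory, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations II: applications to cluster algebras, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: coefficients, Compos. Math. 143 (2007), 112--164.

\bibitem{FG} C.~Fu and S.~Geng, On cluster-tilting graphs for hereditary categories, Adv. Math. 383 (2021), 107670.

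\bibitem{FK} C.~Fu and B.~Keller, On cluster algebras with coefficients and 2-Calabi--Yau categories, Trans. Amer. Math. Soc. 362 (2010), 859--895.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, Rigid modules over preprojective algebras, Invent. Math. 165 (2006), 589--632.

\bibitem{HU} D.~Happel and L.~Unger, On the quiver of tilting modules, J. Algebra 284 (2005), 857--868.

\bibitem{Ha} A.~Hatcher, On triangulations of surfaces, Topology Appl. 40 (1991), 189--194.

\bibitem{IY} O.~Iyama and Y.~Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008), 117--168.

\bibitem{J} G.~Jasso, Reduction of $\tau$-tilting modules and torsion pairs, Int. Math. Res. Not. IMRN 2015, no.~16, 7190--7237.

\bibitem{K} B.~Keller, Cluster algebras and derived categories, in: Derived categories in algebraic geometry, Eur. Math. Soc., Z\"urich, 2012, 123--183.

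\bibitem{KR} B.~Keller and I.~Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, Adv. Math. 211 (2007), 123--151.

\bibitem{LH} C.~E.~Lemke and J.~T.~Howson, Equilibrium points of bimatrix games, J. Soc. Indust. Appl. Math. 12 (1964), 413--423.

\bibitem{Mu} G.~Muller, The existence of a maximal green sequence is not invariant under quiver mutation, Electron. J. Combin. 23 (2016), Paper 2.47.

\bibitem{Pa} Y.~Palu, Cluster characters for 2-Calabi--Yau triangulated categories, Ann. Inst. Fourier 58 (2008), 2221--2248.

\bibitem{Pl} P.-G.~Plamondon, Generic bases for cluster algebras from the cluster category, Int. Math. Res. Not. IMRN 2013, no.~10, 2368--2420.

\bibitem{Qin} F.~Qin, Cluster algebras and their bases, arXiv:2108.09279.

\bibitem{QT} Y.~Qiu and L.~Tang, X-evolution flows/foliations for cluster algebras: partial Bongartz (co-)completions and acyclicity, arXiv:2611.09155.

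\bibitem{QZ} Y.~Qiu and Y.~Zhou, Cluster categories for marked surfaces: punctured case, Compos. Math. 153 (2017), 1779--1819.

\bibitem{Se} A.~I.~Seven, Mutation classes of finite type cluster algebras with principal coefficients, arXiv preprint, June 2011.

\bibitem{Y} T.~Yurikusa, Density of $g$-vector cones from triangulated surfaces, Int. Math. Res. Not. IMRN 2020, no.~21, 8081--8119.

\end{thebibliography}

\end{document}
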